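\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Recursive tilings and space-filling curves with optimal cover ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the trade-off, in high dimensions, between the number of space-filling curve fragments that cover a query ball and their total volume. If every ball $Q$ in a region of $\R^d$ can be covered by $a$ fragments of total volume at most $c\cdot\vol(Q)$, then $a^{-1/(d-1)}+c^{-1/(d-1)}\le 1$, whatever the curve. We show that this is asymptotically tight for Euclidean balls: the best possible $c$ satisfies $c^{1/d}=(1+o(1))/(1-a^{-1/d})$ whenever $a$ is superpolynomial in $d$. For each $\varepsilon>0$, a single recursive tiling comes within a factor $1+\varepsilon$ of this value for all such $a$, and it also has the optimal Arrwwid number $d+1$. For balls of any norm, including cubes, we obtain $c^{1/d}=\Theta(1+d/\log a)$ for all $a\ge d^{1+\delta}$.
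\end{abstract}

\section{Introduction}
\subsection{The problem}
A common way to store points of $\R^d$ is to sort them along a space-filling curve. A query with a ball $Q$ is then answered by reading a few stretches of the sorted list that together contain $Q$. This has two costs: each stretch requires a seek, and whatever is read outside $Q$ is wasted. One cost can be exchanged for the other, by reading across a gap or by jumping over it. What is the best exchange that a curve can offer?

Haverkort~\cite{Haverkort} studied one end of this trade-off. He asked how few stretches suffice if the waste may be any constant factor, however large. He gave recursive tilings in which $d+1$ tiles suffice, whereas the regular cube tiling needs $2^d$. He suspected that this exponential saving comes with an exponentially larger constant, and he left the comparison open. This paper studies the whole trade-off.

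The main difficulty is that the order is chosen once and must serve balls of every radius. We therefore need a good tiling at every scale, and these tilings must be nested. We cannot afford to skip scales, because tiles that are too wide by a factor $\lambda$ waste a factor $\lambda^d$. On the other hand, with many closely spaced scales, each tile inherits boundaries from many ancestors, and each of these boundaries may cut the query.

\subsection{The cover ratio}
Let $d\ge2$, and let $U\subset\R^d$ be a bounded measurable region with non-empty interior. A \emph{scanning order}, or \emph{curve}, is a measurable map $f:U\to[0,\vol(U)]$ such that the preimage of each interval has volume equal to the length of the interval. These preimages are the \emph{fragments}. As in~\cite{Haverkort}, curves may have jumps. Query ranges are the balls of a fixed norm, and we define:
\begin{quote}
The \emph{cover ratio} $c(a)$ of a scanning order is the infimum of all $c$ such that each ball $Q\subseteq U$ is covered, up to a null set, by at most $a$ fragments of total volume at most $c\cdot\vol(Q)$.
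\end{quote}
We write $c_d(a)$ for the infimum of $c(a)$ over all regions and all scanning orders in $\R^d$.

A \emph{recursive tiling} is given by finitely many rules. A rule subdivides a shape into tiles and names the rule to be applied to each of them, after a similarity transformation. The cover ratio of a tiling is defined as above, with tiles in place of fragments. Its \emph{Arrwwid number} is the least $a$ for which $c(a)$ is finite. Ordering the tiles within each rule, in any way, gives a scanning order in which each tile is a fragment. Hence upper bounds for tilings hold for curves, and lower bounds for curves hold for tilings.

\subsection{Related work}
Asano et al.~\cite{Asano} introduced the covering condition and proved that three fragments are necessary and sufficient for curves that recursively divide a square into four squares. Haverkort~\cite{Haverkort} extended the question to other tilings and dimensions. Other work, such as that of Xu et al.~\cite{Xu}, counts the fragments needed to cover a range exactly, on average.

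For a \emph{single} scale, the problem has been studied under the names of sparse partitions~\cite{Jia,Filtser}, consistent hashing~\cite{Czumaj}, error resilient partitions~\cite{Dunkelman} and secluded partitions~\cite{VanderWoude}. There are partitions into cells of diameter $D$ such that each ball of radius $r\le D$ meets $\tilde O(d)e^{O(dr/D)}$ cells, and $e^{\Omega(dr/D)}$ cells are necessary~\cite{Filtser}. Dunkelman et al.~\cite{Dunkelman} and Vander Woude et al.~\cite{VanderWoude} derive lower bounds from the Brunn--Minkowski inequality. Our Theorem~\ref{th:lb} adapts their argument to orders.

The usual way to nest partitions is to round each to the next finer one. This requires consecutive scales to differ by a factor that grows with $d$; see for example~\cite{FiltserCovers}. Bhore et al.~\cite{Bhore} subdivide clusters repeatedly at decreasing scales, and bound the \emph{expected} number of clusters that meet a fixed ball. We need a bound for every ball at every scale, with the right constant in the exponent.

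Our construction borrows several tools. Lemma~\ref{le:bricks} is a quantitative form of Haverkort's recursified tilings, based on the shifted grids also used by Chan~\cite{Chan}. Tiles are subdivided by the Poisson race of Li and El Gamal~\cite{Li}, which with uniform weights is the ball carving used in~\cite{Czumaj}. The Gaussian weights of Section~\ref{sec:euclid} come from successive refinement of Gaussian sources~\cite{Equitz}, and can be viewed as a discrete form of stochastic localisation~\cite{Eldan}. The potential in that section is a truncated Wills functional; see~\cite{McMullen,Mourtada}.

\subsection{Results}
Every scanning order satisfies
\[
a^{-1/(d-1)}+c(a)^{-1/(d-1)}\le 1
\]
(Theorem~\ref{th:lb}). The main result is that for Euclidean balls in high dimensions, recursive tilings attain this bound asymptotically (Theorems~\ref{th:main} and~\ref{th:summary}). Whenever $a$ is superpolynomial in $d$,
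\[
c_d(a)^{1/d}=\frac{1+o(1)}{1-a^{-1/d}}.
\]
For example, $2^d$ fragments allow a cover ratio of $(2+o(1))^d$, and no less. For superpolynomial $a=e^{o(d)}$, the optimum is $((1+o(1))\,d/\ln a)^d$. Thus nesting has no asymptotic cost, and neither does the restriction to finitely many rules.

For every norm we show that $c_d(a)^{1/d}=\Theta(1+d/\ln a)$ when $a\ge d^{1+\delta}$, and that $c_d(d+1)=d^{\Theta(d)}$. This settles the comparison proposed in~\cite{Haverkort}. For cube queries, the regular cube tiling has $c(2^d)\le4^d$. Every curve that uses only polynomially many fragments has cover ratio $d^{\Omega(d)}$. So the gap is superexponential, and no construction can avoid it.

Finally, for Euclidean tiles of diameter $D\ge r$, we raise the single-scale lower bound from $e^{\Omega(dr/D)}$ to $\frac d2e^{\Omega(dr/D)}$ (Theorem~\ref{th:diam}). In particular, meeting only $O(d)$ tiles requires $D=\Omega(dr)$, where the volume argument gives $\Omega(dr/\log d)$.

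\section{Lower bounds}
\subsection{A lower bound for all scanning orders}
\begin{theorem}\label{th:lb}
For every norm and every scanning order, if $c(a)$ is finite, then $a>1$ and
\[
c(a)\ge\bigl(1-a^{-1/(d-1)}\bigr)^{-(d-1)}.
\]
\end{theorem}
\begin{proof}
Fix $c>c(a)$, a real $s>0$ and an integer $k\ge1$. Let $Q$ be the open ball of radius $r$ around the origin, and let $w=s^d\vol(Q)$. For $0\le i<k$, cut the order at the positions $(i/k+\Z)w$. This gives $k$ partitions of $U$ into pieces of volume at most $w$. Let $N_i(x)$ be the number of pieces of the $i$-th partition that meet $x+Q$ in positive volume. Let $U_r$ be the set of points at distance more than $r$ from the complement of $U$.

A fragment of volume $u$ contains at most $ku/w+1$ cuts, counted over all $k$ partitions. For $x\in U_r$, the ball $x+Q$ is covered by $a$ fragments of total volume at most $c\vol(Q)$, so
\[
\frac1k\sum_i N_i(x)\le a+\frac ak+\frac{c}{s^d}.
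\]
For a piece $P$, let $P'$ consist of the density points of $P$ that lie in $U_{2r}$. If $x\in P'+Q$, then $x\in U_r$ and $P$ is counted in $N_i(x)$. If $P'$ is not empty, the Brunn--Minkowski inequality gives
\[
\vol(P'+Q)\ge\bigl(\vol(P')^{1/d}+\vol(Q)^{1/d}\bigr)^d\ge(1+1/s)^d\vol(P').
\]
Summing over the pieces, we get $\int_{U_r}N_i\ge(1+1/s)^d\vol(U_{2r})$. Letting $r\to0$ and $k\to\infty$ yields
\[
as^d+c\ge(1+s)^d\qquad\text{for all }s>0.
\]
For $a=1$ this fails when $s$ is large. For $a>1$, choose $s$ with $as^{d-1}=(1+s)^{d-1}$. Then $c\ge(1+s)^{d-1}$ and $1+s=1/(1-a^{-1/(d-1)})$.
\end{proof}

\subsection{A lower bound for tiles of bounded diameter}
If we bound diameters instead of volumes, we gain a factor $d$. The proof uses the classical device of mapping a covering to its nerve, and estimates the Jacobian of this map.

\begin{theorem}\label{th:diam}
In Euclidean space, let finitely many sets of diameter at most $D$ cover a closed ball $B$ of radius $3(D+r)$. Suppose that each ball of radius $r$ with centre in $B$ meets at most $a$ of them. Then $a\ge d+1$ and
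\[
a\ge\frac d2\exp\left(\frac{dr}{125(D+r)}\right).
\]
\end{theorem}
\begin{proof}
For each set $A$, choose $v_A\in A$ and put $t_A(x)=\max(0,1-\operatorname{dist}(x,A)/r)$. For $x\in B$ define
\[
F(x)=\int_0^1\operatorname{mean}\{v_A:t_A(x)>u\}\,du.
\]
This map is Lipschitz and satisfies $|F(x)-x|\le D+r$. By Brouwer's fixed point theorem, its image contains a ball of radius $2(D+r)$. By the area formula, $|\det F'|\ge(2/3)^d$ on a set of positive measure.

Consider the measurable set of points $x$ at which the non-zero values are $1=t_{A_1}(x)\ge\dots\ge t_{A_k}(x)$, for a given list of $k\le a$ sets. Let $m_j$ be the mean of $v_{A_1},\dots,v_{A_j}$. On this set,
\[
F=m_1+\sum_{j=2}^k t_{A_j}(m_j-m_{j-1}),\qquad |m_j-m_{j-1}|\le2(D+r)/j.
\]
Lipschitz maps that agree on a set have the same derivative almost everywhere on it. So almost everywhere, $F'$ is a sum of matrices indexed by $j=2,\dots,k$, each of rank at most one and norm at most $M/j$, where $M=2(D+r)/r$. As $F'$ is non-singular on a set of positive measure, $a\ge d+1$.

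Let $s_1\ge\dots\ge s_d$ be the singular values of $F'$. The terms with $j\le h$ have total rank less than $h$, and the others have total trace norm at most $M\ln(a/h)$. Hence $\sum_{l\ge h}s_l\le M\ln(a/h)$. Taking $h=\lceil i/2\rceil$, we find
\[
s_i\le\frac{2M}{i}\ln\frac{2a}{i}\le\frac{2M}{d}\left(\frac di\right)^3\ln\frac{2a}{d}.
\]
Since $\prod_{i\le d}(d/i)\le e^d$, it follows that $2/3\le2e^3M\ln(2a/d)/d$. This proves the bound, because $6e^3<125$.
\end{proof}

\section{Tilings for arbitrary norms}\label{sec:general}
From here on, $d$ is sufficiently large in terms of all fixed parameters. We write $|\cdot|$ for the Euclidean norm. By John's theorem we may apply a linear map so that the query norm satisfies $|x|/\sqrt d\le\|x\|\le|x|$. Our rules will use only translation and scaling, so this map can be undone afterwards. Radii and diameters refer to $\|\cdot\|$ unless stated otherwise.

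The construction has two ingredients. We subdivide tiles at random, with fresh randomness in each tile. The number of tiles that meet a ball then behaves like a branching process. To keep this number from growing over unboundedly many levels, we build the tiles from bricks, of which a very small ball meets at most $d+1$.

\subsection{Bricks}
Let $\Lambda$ be the power of two with $d^6\le\Lambda<2d^6$, and let $\cL=\Z^d+\Z\cdot\frac1{d+1}(1,\dots,1)$.

\begin{lemma}\label{le:bricks}
There is a compact set $T$, with non-empty interior and $\ell_\infty$-diameter at most $1$, whose translates by $\cL$ cover $\R^d$ and overlap only in null sets, such that $\Lambda T$ is a union of these translates. A set of $\ell_\infty$-diameter at most $1/(2d+2)$ meets at most $d+1$ of them.
\end{lemma}
\begin{proof}
In this proof all distances are in $\ell_\infty$. Give the $d+1$ cosets of $\Z^d$ in $\cL$ different colours, and let $h=d/(2d+2)$. Every point $x$ is within distance $h$ of $\cL$. Indeed, each coordinate of $x$ is too far from at most one coset, and there are only $d$ coordinates.

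Let the set $\mathcal D$ of digits contain a shortest element of each class of $\cL/\Lambda\cL$. Digits have length at most $\Lambda h$. Distinct points of $\cL$ are at least $1/(d+1)$ apart, so every $z\in\cL$ of length at most $1$ is a digit. Put $T=\{\sum_{i\ge1}\Lambda^{-i}e_i:e_i\in\mathcal D\}$. Then $T$ is compact and $\Lambda T=T+\mathcal D$. Its diameter is at most $2h\Lambda/(\Lambda-1)<1-1/(2d+2)$. So translates of the same colour are more than $1/(2d+2)$ apart, which proves the last claim.

The set $T+\cL$ is closed and contains $\Lambda^{-g}\cL$ for all $g\ge0$, so it is $\R^d$. By Baire's theorem, $T$ has non-empty interior. As $|\mathcal D|=\Lambda^d$, comparing volumes in $\Lambda T=T+\mathcal D$ shows that translates by distinct digits overlap in null sets. Finally, if $T$ meets $T+z$, then both $0$ and $z$ are digits.
\end{proof}

The \emph{lattice of generation $g$} is $d^{-2}\Lambda^{-g}\cL$, and the \emph{bricks of generation $g$} are the sets $d^{-2}\Lambda^{-g}(T+z)$ with $z\in\cL$. Each brick is a union of bricks of the next generation. Bricks of generation $g$ have diameter at most $d^{-3/2}\Lambda^{-g}$, and
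\begin{equation}\label{eq:bricks}
\text{a ball of radius at most $d^{-4}\Lambda^{-g}$ meets at most $d+1$ bricks of generation $g$.}
\end{equation}

\subsection{Subdividing tiles at random}
Fix an integer $m\ge1$, a constant $\kappa\in(0,1]$ and a closed interval $I\subseteq[0,2]$. Put $R_j=2^{-j/m}$ and $L=m\log_2\Lambda$, so that $R_L=1/\Lambda$. For $0\le j\le L$, a \emph{tile of level $j$} is a union $A$ of bricks of generation 1, together with a \emph{centre} $v$ such that $\|x-v\|/R_j\in I$ for all $x\in A$.

To subdivide such a tile we need \emph{weights} $p_x(z)\ge0$, for $x\in A$ and $z\in\R^d$. They may depend on $j$ and $v$, and they must vanish unless $\|x-z\|/R_{j+1}\in I$. For $S\subseteq A$, write $\underline p_S=\inf_{x\in S}p_x$ and $\overline p_S=\sup_{x\in S}p_x$. We require that for each non-empty compact $S\subseteq A$ of diameter $\rho\le\kappa R_j$,
\begin{equation}\label{eq:weights}
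\int\underline p_S\ge\exp(-6d\rho/R_j-1/L)\qquad\text{and}\qquad\int\overline p_S\le\exp(6d\rho/R_j).
\end{equation}
The simplest choice is $m=1$, $\kappa=1/4$, $I=[0,1]$, with $p_x$ the uniform probability density on the ball of radius $R_{j+1}$ around $x$. We call these the \emph{uniform weights}. The two integrals are then at least $(1-2\rho/R_j)^d$ and at most $(1+2\rho/R_j)^d$, respectively, so \eqref{eq:weights} holds.

A tile $A$ of level $j<L$ is subdivided as follows. Draw a Poisson process of unit intensity on $(0,\infty)\times\R^d$, independently for each tile. Assign each brick $b\subseteq A$ of generation 1 to the point $(t,z)$ of the process that minimises $t/\underline p_b(z)$. This minimum is exponentially distributed, with rate $\int\underline p_b\ge1/2$ by \eqref{eq:weights}. Each point $(t,z)$ that receives any bricks yields a child of $A$, namely the union of these bricks, with centre $z$. The children are tiles of level $j+1$.

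Start from a finite family of tiles of level 0 and repeat this $L$ times. Let $N_j(Q)$ be the number of resulting tiles of level $j$ that meet $Q$, and put $K=36m$.

\begin{lemma}\label{le:branching}
Let $1\le j\le L$, let $H\ge1$, and let $Q$ be a ball of radius $r\le\kappa R_j/3$. With probability at least $1-e^{-H}$,
\[
N_j(Q)\le27\,(N_0(Q)+H)\exp(Kdr/R_j).
\]
\end{lemma}
\begin{proof}
Consider a tile of level $i<j$ that meets $Q$, and let $S$ be the union of those of its bricks that meet $Q$. The diameter of $S$ is at most $\rho=2r+2d^{-3/2}R_j\le\kappa R_i$. Let $u$ be the minimum of $t/\underline p_S(z)$ over the Poisson process. Apart from the minimiser, any point that receives a brick of $S$ satisfies
\[
u\,\underline p_S(z)<t\le u\,\overline p_S(z).
\]
Given $u$, the number of points in this region is Poisson with mean $u\int(\overline p_S-\underline p_S)$. Moreover, $u$ is exponential with rate $\int\underline p_S$. So the number of children that meet $Q$ is at most a geometric variable on $\{1,2,\dots\}$ with mean
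\[
\textstyle\int\overline p_S\big/\int\underline p_S\le\mu_i:=\exp(12d\rho/R_i+1/L).
\]

A geometric number of independent geometric variables with a common mean has a geometric sum, and the means multiply. Different tiles are subdivided independently. Hence $N_j(Q)$ is stochastically dominated by a sum of $N_0(Q)$ independent geometric variables of mean $\mu=\prod_{i<j}\mu_i$. Since $\sum_{i<j}1/R_i\le\frac32m/R_j$, we have $\mu\le3\exp(Kdr/R_j)$.

The sum exceeds $k=\lceil\mu(2N_0(Q)+8H)\rceil$ only if $k$ trials of success probability $1/\mu$ give fewer than $N_0(Q)$ successes. By Chernoff's bound, this has probability at most $e^{-k/(8\mu)}\le e^{-H}$. Finally, $k\le9\mu(N_0(Q)+H)$.
\end{proof}

\subsection{Seeds}
To use a union bound, we restrict attention to finitely many balls. For $(g-1)L<j\le gL$, a \emph{test ball of level $j$} has its centre in the lattice of generation $g$, and its radius is a multiple of $R_j/d$ that is at most $dR_j$. Every ball of radius $r\le(d-2)R_j$ lies in a test ball of level $j$ with radius at most $r+2R_j/d$. Scaling by $\Lambda$ maps the test balls of level $L+j$ onto those of level $j$.

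A ball of radius $2\Lambda$ meets $d^{O(d)}$ bricks of generation 1 and $d^{O(d)}$ test balls of levels $1,\dots,2L$. We fix $H=\Theta(d\ln d)$, with $H\ge d+1$, so large that $L$ times the total number of these bricks and test balls is at most $e^H/4$.

A \emph{seed} is a family of tiles of level 0 with the following properties:
\begin{itemize}
\item the tiles are made of bricks of generation 0, and no two share a brick;
\item they all lie in one ball of radius $2\Lambda$;
\item every ball of radius $r\le\kappa/4$ meets at most $EH\exp(Kdr)$ of them, where $E=54e^{2K}$.
\end{itemize}

\begin{lemma}\label{le:seed}
Subdivide a seed at random down to level $L$. With probability at least $3/4$:
\begin{itemize}
\item[(i)] for $0\le j\le L$, each ball of radius $r\le\kappa R_j/4$ meets at most $E^3H\exp(2Kdr/R_j)$ tiles of level~$j$;
\item[(ii)] for each tile of the seed, its descendants of level $L$, scaled by $\Lambda$, form a seed.
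\end{itemize}
\end{lemma}
\begin{proof}
With probability at least $3/4$, the bound of Lemma~\ref{le:branching} holds for all $1\le j\le L$ and all test balls of level $j$ with radius at most $\kappa R_j/3$. Assume that it does.

For $j=0$, part (i) holds by definition. For $j\ge1$, enlarge the given ball to a test ball $Q'$ of radius $r'\le r+2R_j/d$. Then $r'\le\kappa R_j/3$. Also $r'\le\kappa/4$, because $R_j\le2^{-1/m}$. So $N_0(Q')\le EH\exp(Kdr')$, and Lemma~\ref{le:branching} gives
\[
N_j(Q')\le54EH\exp(2Kdr'/R_j)\le E^3H\exp(2Kdr/R_j).
\]

For $j=L$ we have $r'\le d^{-4}$, so \eqref{eq:bricks} gives the better bound $N_0(Q')\le d+1\le H$. Therefore
\[
N_L(Q')\le54H\exp(Kdr'/R_L)\le EH\exp(Kdr/R_L).
\]
After scaling, this is the third property of a seed. The descendants of one tile consist of bricks of generation 1 and lie in a ball of radius 2, which gives the other two properties.
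\end{proof}

Note that part (ii) restores the original constant $E$, so the losses do not accumulate.

\subsection{From seeds to recursive tilings}\label{sec:rules}
Say that two seeds have the same \emph{type} if they consist of the same sets, up to a translation by the lattice of generation 0. Centres are ignored here, so there are only finitely many types. For each type, fix one seed and one subdivision that satisfies Lemma~\ref{le:seed}.

Let $U$ be a brick of generation 0. With a suitable centre, it forms a seed by itself. Apply the subdivision fixed for its type, then do the same for the seeds produced by part (ii), and so on. This defines nested tilings of $U$, of levels $J=0,1,2,\dots$ They form a recursive tiling: there is one rule for each type and each tile of level less than $L$ in its fixed subdivision. (A step at which a tile has only one child can be skipped.)

Tiles of level $J$ lie in balls of radius $R_J\max I$, and tiles of level $gL$ are unions of bricks of generation $g$. This has two consequences.

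First, let $gL<J\le(g+1)L$ with $g\ge1$. Each seed whose subdivision produces tiles of level $J$ fills one tile of level $(g-1)L$. As $dR_J\le d^{-4}\Lambda^{-(g-1)}$, statement \eqref{eq:bricks} shows that
\begin{equation}\label{eq:fewseeds}
\text{the tiles of level $J$ that meet a ball of radius at most $dR_J$ come from at most $d+1$ seeds.}
\end{equation}
For $J\le L$ this is trivial, since there is only one seed.

Second, given a ball of radius $r$, take the largest $g\ge0$ with $r\le d^{-4}\Lambda^{-g}$, or $g=0$ if there is none. The ball meets at most $d+1$ tiles of level $gL$, each contained in a ball of radius $2\Lambda^{-g}\le4d^{10}r$. So $c(d+1)\le d^{11d}$. The Arrwwid number is thus $d+1$, since by Lebesgue's covering theorem it cannot be smaller.

\begin{theorem}\label{th:norms}
There is an absolute constant $C$ such that for all large $d$ and every norm on $\R^d$, there is a recursive tiling with Arrwwid number $d+1$, with $c(d+1)\le d^{11d}$, and with $c(a)^{1/d}\le C(1+d/\ln a)$ for all $a\ge d^3$.
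\end{theorem}
\begin{proof}
Use the uniform weights. By \eqref{eq:fewseeds} and Lemma~\ref{le:seed}(i), the number of tiles of level $J$ that meet a ball of radius $r\le R_J/16$ is
\begin{equation}\label{eq:count}
O(d^2\ln d)\cdot\exp(2Kdr/R_J).
\end{equation}
For $a\ge d^3$, the first factor is at most $a^{5/6}$. Take the deepest level $J$ with $R_J\ge r\max(16,\,12Kd/\ln a)$, or $J=0$ if there is none. The ball then meets at most $\min(a,e^{O(d)})$ tiles of level $J$. Each lies in a ball of radius $R_J=O(1+d/\ln a)\cdot r$.
\end{proof}

If we do not insist on finitely many rules, we can save a factor $d$ in \eqref{eq:count}.

\begin{theorem}\label{th:lll}
For all large $d$ and every norm, there are nested tilings whose tiles of level $J$ lie in balls of radius $2^{-J}$, such that each ball of radius $r\le2^{-J}/16$ meets at most $O(d\ln d)\exp(O(2^Jdr))$ tiles of level $J$. For each fixed $\delta>0$, they have $c(a)^{1/d}=O(1+d/\ln a)$ for all $a\ge d^{1+\delta}$.
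\end{theorem}
\begin{proof}
Use the uniform weights, but treat all tiles of level $gL$ as a single seed, dropping the limit on its size. That limit was needed only for the union bound in Lemma~\ref{le:seed}. The bad event for a test ball depends only on the random choices made inside the tiles of level 0 that meet it, and these tiles have diameter at most 2. So each bad event is mutually independent of all but $\Delta=d^{O(d)}$ others. By the Lov\'asz local lemma~\cite{Alon}, all bad events can be avoided if $e(\Delta+1)e^{-H}\le1$, which holds for a suitable $H=O(d\ln d)$. The rest of the proof of Lemma~\ref{le:seed} applies to the whole family of tiles. The cover ratio follows as in Theorem~\ref{th:norms}.
\end{proof}

\section{Optimal tilings for Euclidean balls}\label{sec:euclid}
The analysis above lets the query ball do its worst at each level separately. To obtain the sharp constant, we must use the fact that one and the same point of the query has to pass through all levels. We choose weights whose product over consecutive levels telescopes.

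In this section the norm is Euclidean. Fix a small $\eta>0$, and put
\[
m=\lceil1/\eta\rceil,\quad q=R_{j+1}^2/R_j^2=2^{-2/m},\quad\xi=\eta^2/20,\quad I=[1-\xi,1+\xi],\quad\kappa=(1-\sqrt q)\xi/4.
\]
Thus each tile lies in a thin shell around its centre. Constants hidden in $O(\cdot)$ may depend on $\eta$, except in the expression $O(\eta)$.

\subsection{Gaussian weights}
Let $\gamma_s$ be the centred Gaussian density with covariance $s/d$ times the identity, so that $\gamma_s*\gamma_{s'}=\gamma_{s+s'}$. For $i<j$, define
\[
\pi_{ij}(z\mid x,v)=\gamma_{R_i^2-R_j^2}(z-v)\,\frac{\gamma_{R_j^2}(x-z)}{\gamma_{R_i^2}(x-v)}.
\]
As a function of $z$, this is a Gaussian probability density. With $u=R_j^2/R_i^2$, its mean is $v+(1-u)(x-v)$, and its variance is $(1-u)R_j^2/d$ in each coordinate. For a tile of level $i$ with centre $v$, we use the weights
\[
p_x(z)=\begin{cases}\pi_{i,i+1}(z\mid x,v)&\text{if }|x-z|/R_{i+1}\in I,\\0&\text{otherwise.}\end{cases}
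\]
The next estimate is a case of McMullen's bound on the Wills functional~\cite{McMullen}. We include a direct proof.

\begin{lemma}\label{le:wills}
If $Q$ is a ball of radius $r$ and $i<j$, then $\int\sup_{x\in Q}\pi_{ij}(z\mid x,v)\,dz\le\exp(dr/R_j)$.
\end{lemma}
\begin{proof}
Measured in standard deviations, the means lie in a ball of radius at most $b=r\sqrt d/R_j$. So it suffices to bound $\int\sup_{|h|\le b}\varphi(y-h)\,dy$, where $\varphi$ is the standard Gaussian density. For any $\lambda>0$ we have $|y-h|^2\ge|y|^2/(1+\lambda)-b^2/\lambda$. Hence the integral is at most $(1+\lambda)^{d/2}e^{b^2/(2\lambda)}$. For $\lambda=b/\sqrt d$, this is at most $e^{b\sqrt d}$.
\end{proof}

\begin{lemma}\label{le:gauss}
The Gaussian weights satisfy \eqref{eq:weights}. For a given tile, all non-zero values of $p_x(z)$ lie between two numbers $p_{\min}$ and $p_{\max}$ with $\ln(p_{\max}/p_{\min})=O(d)$.
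\end{lemma}
\begin{proof}
Let the tile have level $i$, and let $S$ have diameter $\rho\le\kappa R_i$. The bound on $\int\overline p_S$ follows from Lemma~\ref{le:wills}, since $R_i\le2R_{i+1}$.

For the other bound, fix $x_0\in S$ and draw $z$ from $\pi_{i,i+1}(\cdot\mid x_0,v)$. Then $x_0-z=q(x_0-v)-\tau G$, where $G$ is standard Gaussian and $\tau^2=(1-q)R_{i+1}^2/d$. With $y=|x_0-v|/R_i\in I$, the variable $|x_0-z|^2/R_{i+1}^2$ has mean $qy^2+1-q$ and variance $O(1/d)$. The function $y\mapsto\sqrt{qy^2+1-q}$ fixes 1 and has slope at most $\sqrt q$. By Chebyshev's inequality, with probability $1-O(1/d)\ge e^{-1/L}$ we therefore have
\[
|G|\le2\sqrt d\qquad\text{and}\qquad\bigl|\,|x_0-z|/R_{i+1}-1\bigr|\le\sqrt q\,\xi+(1-\sqrt q)\xi/2.
\]
Since $\rho\le(1-\sqrt q)\xi R_{i+1}/2$, in this event $|x-z|/R_{i+1}\in I$ for all $x\in S$. Replacing $x_0$ by $x$ moves the mean by at most $b\tau$, where $b=\rho\sqrt d/R_{i+1}\le\sqrt d$. So the density at $z$ drops by at most a factor $\exp(b|G|+b^2/2)\le\exp(6d\rho/R_i)$. Integrating over the event proves the bound on $\int\underline p_S$.

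Finally, if $p_x(z)>0$, then $z$ is at distance $|q(x-v)-(x-z)|\le4R_i=O(\tau\sqrt d)$ from the mean. This proves the last claim.
\end{proof}

All of Section~\ref{sec:general} up to Theorem~\ref{th:norms} now applies to these weights. We fix an integer $n$, depending only on $\eta$, such that
\begin{equation}\label{eq:n}
2^{-n/m}\le\min\bigl(\kappa\eta/8,\ \eta^2/(20K)\bigr).
\end{equation}
To count tiles of level $j$, we will use Lemma~\ref{le:seed} down to level $j-n$, where the query is still small compared with the tiles. For the last $n$ levels we use a finer analysis. As $d$ is large, $n\le L$.

\subsection{Predicting the number of descendants}
Let $A$ be a tile of level $i$ with centre $v$, and let $Q$ be a ball. For $j>i$, define the \emph{potential}
\[
\Psi_j(A,Q)=\int\sup\bigl\{\pi_{ij}(y\mid x,v):x\in A\cap Q,\ |x-y|/R_j\in I\bigr\}\,dy,
\]
where the supremum of the empty set is 0. For $j=i$, let $\Psi_j(A,Q)$ be 1 if $A$ meets $Q$, and 0 otherwise. The potential estimates how many descendants of level $j$ will meet $Q$. It is invariant under scaling and monotone in $A$. Its definition, and the next lemma, apply to any subset $A$ of the shell of level $i$ around $v$, whether or not it is made of bricks.

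\begin{lemma}\label{le:potential}
If $0\le j-i\le n$ and $Q$ has radius $r$, then
\[
\Psi_j(A,Q)\le W:=2^n\bigl(1+(1+\eta)r/R_j\bigr)^d.
\]
\end{lemma}
\begin{proof}
Assume $j>i$, and put $\theta=r/R_j$. If $\theta\le\eta$, then Lemma~\ref{le:wills} suffices, because $e^\theta\le1+(1+\eta)\theta$.

Now let $\theta>\eta$. For the points $x$ in the supremum, the two shell conditions give
\[
\gamma_{R_j^2}(x-y)\big/\gamma_{R_i^2}(x-v)\le(R_i/R_j)^de^{2\xi d}.
\]
So $\Psi_j(A,Q)\le(R_i/R_j)^de^{2\xi d}P$. Here $P$ is the probability that a random point $y$, with density $\gamma_{R_i^2-R_j^2}(y-v)$, lies within distance $\rho=(1+\xi)R_j$ of $A\cap Q$. With $R=(1-\xi)R_i$, we claim that
\[
P\le\bigl((r+\rho)/R\bigr)^{d-1}.
\]
We may assume that $r+\rho<R$. Every $x\in A\cap Q$ is at distance at least $R$ from $v$. Seen from $v$, it is therefore within an angle $\alpha=\arcsin(r/R)$ of the centre of $Q$. Likewise, any $y$ with $|x-y|\le\rho$ is within an angle $\beta=\arcsin(\rho/R)$ of $x$. So the direction of $y-v$ lies in a fixed spherical cap of angular radius $\alpha+\beta<\pi/2$. This direction is uniformly distributed, and a cap of angular radius $\omega\le\pi/2$ has normalised measure at most $\sin^{d-1}\omega$. Since $\sin(\alpha+\beta)\le\sin\alpha+\sin\beta$, the claim follows.

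Using $R_i/R_j\le2^n$ and $(1+\xi)/(1-\xi)\le e^{3\xi}$, we get $\Psi_j(A,Q)\le2^n\bigl(e^{5\xi}(1+\theta)\bigr)^d$. Finally, $e^{5\xi}(1+\theta)\le(1+\eta^2/2)(1+\theta)\le1+(1+\eta)\theta$, because $\theta>\eta$.
\end{proof}

Next we show that a round of subdivision increases the total potential by at most a polynomial factor. Call a brick $b$ \emph{late} in a round if the minimum of $t/\underline p_b(z)$ exceeds $2H$. For each brick and round, this has probability at most $e^{-H}$.

\begin{lemma}\label{le:step}
Subdivide a finite family of tiles of level $i<L$ at random. Let $i<j\le i+n$, and let $\Phi$ and $\Phi'$ be the sums of $\Psi_j(\cdot,Q)$ over these tiles and over their children, respectively. With probability at least $1-e^{-H}$, either some brick is late or $\Phi'\le d^3\max(\Phi,W)$.
\end{lemma}
\begin{proof}
For a tile $A$ with centre $v$ and a point $(t,z)$, let $A_{t,z}=\{x\in A:t\le2Hp_x(z)\}$. This is a subset of the shell of level $i+1$ around $z$. Put $f_A(t,z)=\Psi_j(A_{t,z},Q)$, so that $f_A\le W$ by Lemma~\ref{le:potential}. If no brick is late, the child with Poisson point $(t,z)$ is contained in $A_{t,z}$. Then $\Phi'\le\Sigma$, where $\Sigma$ is the sum of $f_A$ over all tiles $A$ and all their Poisson points. We claim that
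\begin{equation}\label{eq:mean}
\iint f_A(t,z)\,dt\,dz\le O(Hd)\cdot\Psi_j(A,Q).
\end{equation}

If $j=i+1$, the integral equals $2H\int\sup_{x\in A\cap Q}p_x(z)\,dz=2H\Psi_j(A,Q)$. Otherwise, define
\[
g(z,y)=\sup\bigl\{p_x(z)\,\pi_{i+1,j}(y\mid x,z):x\in A\cap Q,\ |x-y|/R_j\in I\bigr\}.
\]
Each $x\in A_{t,z}$ has $p_x(z)\ge\max(t/(2H),p_{\min})$, and $A_{t,z}$ is empty for $t>2Hp_{\max}$. Hence
\[
\int f_A(t,z)\,dt\le\int_0^{2Hp_{\max}}\frac{dt}{\max(t/(2H),p_{\min})}\int g(z,y)\,dy=O(Hd)\int g(z,y)\,dy,
\]
by Lemma~\ref{le:gauss}. Now the weights telescope:
\[
p_x(z)\,\pi_{i+1,j}(y\mid x,z)\le\gamma_{R_i^2-R_{i+1}^2}(z-v)\;\gamma_{R_{i+1}^2-R_j^2}(y-z)\;\frac{\gamma_{R_j^2}(x-y)}{\gamma_{R_i^2}(x-v)}.
\]
Only the last factor depends on $x$, and neither this factor nor the range of the supremum depends on $z$. We can therefore take the supremum over $x$ and then integrate over $z$. This convolves the first two factors into $\gamma_{R_i^2-R_j^2}(y-v)$. So $\iint g\le\Psi_j(A,Q)$, which proves \eqref{eq:mean}.

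The mean $\mu$ of $\Sigma$ is thus $O(Hd)\Phi$. As all terms are at most $W$, the exponential formula for Poisson processes gives $\mathbb E\,e^{\Sigma/W}\le e^{(e-1)\mu/W}$. By Markov's inequality, $\Sigma\le2\mu+HW$ with probability at least $1-e^{-H}$. Since $H=O(d\ln d)$, this is at most $d^3\max(\Phi,W)$.
\end{proof}

\subsection{The optimal trade-off}
The $n$ levels over which we track the potential may start in one seed and end in the next. So the seeds must carry a bound on the potential. Put $V(\theta)=(1+(1+2\eta)\theta)^d$. Call a test ball of level $j$ \emph{relevant} if its radius $r$ is at most $2R_j/\eta$. Call a seed \emph{strong} if, for $1\le j<n$ and each relevant test ball $Q$ of level $j$,
\[
\sum_A\Psi_j(A,Q)\le d^{3(n+1-j)}\,V(r/R_j),
\]
where the sum runs over the tiles of the seed.

\begin{lemma}\label{le:strong}
Every strong seed has a subdivision that satisfies Lemma~\ref{le:seed}, in which the new seeds are strong, and in which $N_j(Q)\le d^{3n+3}V(r/R_j)$ for $1\le j\le L$ and each relevant test ball $Q$ of level~$j$.
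\end{lemma}
\begin{proof}
By the choice of $H$, the following hold together with probability at least $1/2$: the conclusions of Lemma~\ref{le:seed} are true, no brick is ever late, and the inequality of Lemma~\ref{le:step} holds in every applicable round for all relevant test balls of levels $1\le j<L+n$. Fix such an outcome.

Fix such a test ball $Q$ of level $j$, let $\theta=r/R_j$, and let $\Phi_i$ be the sum of $\Psi_j(\cdot,Q)$ over the tiles of level $i$. We prove by induction on $i$ that
\begin{equation}\label{eq:induction}
\Phi_i\le d^{3(n+1-j+i)}\,V(\theta)\qquad\text{for }\max(0,j-n)\le i\le\min(j,L).
\end{equation}
If $j<n$, the base case $i=0$ holds because the seed is strong. If $j\ge n$, the base case is $i=j-n$. By \eqref{eq:n} we have $r\le\kappa R_i/4$ and $2Kr/R_i\le\eta^2\theta/10$. Lemmas~\ref{le:seed} and~\ref{le:potential} then give
\[
\Phi_i\le N_i(Q)\,W\le2^nE^3H\Bigl(e^{\eta^2\theta/10}\bigl(1+(1+\eta)\theta\bigr)\Bigr)^d\le d^3V(\theta).
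\]
The last step uses $e^{\eta^2\theta/10}\le1+\eta^2\theta/5$ and $1+(1+\eta)\theta\le5/\eta$, both of which follow from $\theta\le2/\eta$. The induction step is Lemma~\ref{le:step}, together with $W\le d^3V(\theta)$.

For $j\le L$, the case $i=j$ of \eqref{eq:induction} is the required bound on $N_j(Q)$. For $L<j<L+n$, the case $i=L$ says, after scaling by $\Lambda$, that the new seeds are strong.
\end{proof}

\begin{theorem}\label{th:main}
For each $\varepsilon>0$ there is a constant $C$ such that, for all sufficiently large $d$, there is a recursive tiling in $\R^d$ with Arrwwid number $d+1$ whose cover ratio for Euclidean balls satisfies
\[
c(a)^{1/d}\le\frac{1+\varepsilon}{1-(a/d^C)^{-1/d}}\qquad\text{for all }a>d^C.
\]
\end{theorem}
\begin{proof}
Let $U$ be a brick of generation 0, with its centre at distance 1 from one of its points. By Lemma~\ref{le:potential}, it forms a strong seed. We build a recursive tiling as in Section~\ref{sec:rules}. This time we use only types that contain a strong seed, and for each we fix a strong representative and a subdivision from Lemma~\ref{le:strong}. When a new seed is replaced by the representative of its type, the centres may change. This does no harm: the bounds that we use below, on the sizes of tiles and on how many meet a ball, concern only the sets. As before, the Arrwwid number is $d+1$.

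Consider a ball $Q$ of radius $r\le R_J/\eta$, with $J\ge1$. It lies in a relevant test ball of radius at most $r+2R_J/d$, and $V(\theta+2/d)\le e^6V(\theta)$. By \eqref{eq:fewseeds} and Lemma~\ref{le:strong}, $Q$ meets at most $d^CV(r/R_J)$ tiles of level $J$, where $C=3n+5$. For $J=0$ this holds trivially, for every $r$. Each of these tiles has volume at most $((1+\xi)R_J/r)^d\vol(Q)$. Their total volume is therefore at most
\begin{equation}\label{eq:volume}
d^C\bigl((1+\xi)(R_J/r+1+2\eta)\bigr)^d\vol(Q).
\end{equation}

Given $a>d^C$, define $s>0$ by $a=d^C(1+1/s)^d$, and put $s'=(1+2\eta)\max(s,\eta)$. Let $J$ be the deepest level with $R_J\ge s'r$, or $J=0$ if there is none. Then $Q$ meets at most $a$ tiles of level $J$, and $R_J/r\le2^{1/m}s'\le(1+\eta)s'$. For large $d$ we have $d^{C/d}\le1+\eta$, so \eqref{eq:volume} gives $c(a)^{1/d}\le(1+O(\eta))(1+s)$. Since $1+s=1/(1-(a/d^C)^{-1/d})$, choosing $\eta$ small enough proves the theorem.
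\end{proof}

\begin{theorem}\label{th:summary}
Let $d\to\infty$, let $a=a(d)$, and fix $\delta>0$.
\begin{itemize}
\item[(i)] For the Euclidean norm, if $\ln a/\ln d\to\infty$, then $c_d(a)^{1/d}=(1+o(1))/(1-a^{-1/d})$.
\item[(ii)] For every norm, if $a\ge d^{1+\delta}$, then $c_d(a)^{1/d}=\Theta(1+d/\ln a)$.
\item[(iii)] For every norm, if $d+1\le a\le d^{O(1)}$, then $c_d(a)=d^{\Theta(d)}$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $h(u)=1-e^{-u}$. Theorem~\ref{th:lb} says that $c_d(a)\ge h(\ln a/(d-1))^{-(d-1)}$. Since $h(u)\le\min(1,u)$, this gives the lower bounds in (ii) and (iii). The upper bounds are Theorems~\ref{th:lll} and~\ref{th:norms}.

For (i), Theorem~\ref{th:main} gives $c_d(a)^{1/d}\le(1+\varepsilon)/h((\ln a-C\ln d)/d)$. The function $h$ is increasing and concave with $h(0)=0$, so multiplying its argument by $1+o(1)$ multiplies its value by $1+o(1)$. In both bounds we may thus replace the argument by $\ln a/d$. In the lower bound we also use that $h(\ln a/d)^{1/d}\to1$, which holds because $h(\ln a/d)\ge1/(2d)$. As $\varepsilon$ is arbitrary, (i) follows.
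\end{proof}

\section{Discussion and conclusions}

\paragraph{Arrwwid numbers versus cover ratios.}
One need not choose between the two measures when designing a curve. The tiling of Theorem~\ref{th:main} covers every ball with $d+1$ tiles, at a cover ratio of $d^{\Theta(d)}$, which no curve can improve beyond the constant in the exponent. If more seeks are allowed, the same tiling follows the optimal trade-off. The choice can be made for each query separately. Our unit tile is a fractal, but this is not essential: restricting the order to a cube inside it gives an order of that cube with the same bounds.

\paragraph{Few fragments.}
Two gaps remain. For polynomial $a\ge d^{1+\delta}$, we know $c_d(a)^{1/d}$ only up to a constant factor. For $a=d+1$, we have only placed it between $\Omega(d/\log d)$ and $d^{O(1)}$. Theorems~\ref{th:diam} and~\ref{th:lll} show that the number of tiles of diameter $D$ that a Euclidean ball of radius $r\le D/64$ must meet lies between $\frac d2e^{\Omega(dr/D)}$ and $O(d\ln d)e^{O(dr/D)}$, also when the tilings have to be nested. It would be interesting to know whether the factor $d$ in Theorem~\ref{th:diam} persists when only the volumes of the tiles are bounded.

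\paragraph{Other query shapes.}
The sharp constant relies on the fact that a Gaussian is the convolution of two narrower Gaussians, while it is also concentrated near a Euclidean sphere. For cubes and other norms we lose a constant factor in $c^{1/d}$, and we do not know the right constant.

\paragraph{Theory versus practice.}
Our tilings are obtained by probabilistic arguments. They have an enormous number of rules, their tiles need not be connected, and the resulting curves have jumps. They show how well a storage order can perform. Finding an order that comes close, and in which two points can be compared in time polynomial in $d$, remains open.

\end{document}
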